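\documentclass[10pt,a4paper]{amsart}
\usepackage{mathrsfs,amsmath,amssymb}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mod}{\mathbf{Mod}}
\newcommand{\ca}[1]{\mathscr{#1}}
\newcommand{\Prs}[1]{\mathcal{P}\ca{#1}}
\newcommand{\Bbar}{\overline{\ca{B}}}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}

\title{The recognition problem for comonoids in cosmoi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tannaka duality, comonads, enriched categories}

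\begin{document}

\begin{abstract}
Over a field, the forgetful functors of categories of finite dimensional comodules are the faithful exact functors with abelian domain. Over a general cosmos, Sch\"appi found sufficient conditions for the unit of the Tannakian adjunction to be an equivalence. We give conditions which are necessary and sufficient, with no hypothesis on the cosmos. For modules over an algebra $B$ they amount to three first-order axioms.

We then show that this criterion captures all categories of representations if and only if $B$ is von Neumann regular. Over every other commutative ring, the question whether a category consists of the representations of \emph{some} coalgebra encodes the homomorphism problem for arbitrary graphs. Consequently it has no axiomatic answer, even in infinitary logic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

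\subsection{}\label{OVERVIEW}
Let $\omega$ be a linear functor from a small linear category $\ca{A}$ to the finite dimensional vector spaces over a field. Saavedra Rivano \cite{Sa} proved that $\omega$ is equivalent to the forgetful functor of the finite dimensional comodules of a coalgebra exactly when $\ca{A}$ is abelian and $\omega$ is faithful and exact. The coalgebra can then be taken to be the coend of $\omega$.

Building on Street \cite[\S~16]{St}, Sch\"appi \cite{S1} studied the same question over a \emph{cosmos} $\ca{V}$, that is, a bicomplete symmetric monoidal closed category. Fix a small $\ca{V}$-category $\ca{B}$, with presheaf category $\Prs{B}$ and Cauchy completion $\Bbar\subseteq\Prs{B}$. By a \emph{comonoid} we mean a cocontinuous comonad $T$ on $\Prs{B}$. We write $\Rep(T)$ for its $\ca{V}$-category of \emph{Cauchy comodules}, those with underlying object in $\Bbar$. By a \emph{fiber functor} we mean any $\ca{V}$-functor $\omega\colon\ca{A}\to\Prs{B}$ with small domain and image in $\Bbar$. For example, if $\ca{V}=\Mod_R$ and $\ca{B}$ is an $R$-algebra $B$, then $\Bbar$ consists of the finitely generated projective right $B$-modules, and comonoids are $B$-$B$-coalgebras.

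Each fiber functor has a coend $L(\omega)$, which is a comonoid, and a canonical lift $N\colon\ca{A}\to\Rep(L(\omega))$, the unit of the \emph{Tannakian adjunction}. There are two properties one can try to recognize.
\begin{enumerate}
\item[(1)] We call $\omega$ \emph{effective} if $N$ is an equivalence.
\item[(2)] We call $\omega$ \emph{Tannakian} if, for some comonoid $T$, there is an equivalence $\ca{A}\simeq\Rep(T)$ under which $\omega$ is isomorphic to the forgetful functor.
\end{enumerate}
Over a field these agree. The main theorem of \cite{S1} gives sufficient conditions for (1). We characterize (1) in every cosmos, and we determine over which algebras it agrees with (2).

\subsection{}
The following example shows that the conditions of \cite{S1} are too strong even over $\mathbb{Z}_p$. Let $C$ be the coend of the diagram consisting of the single arrow $\diag(1,p)\colon\mathbb{Z}_p^2\to\mathbb{Z}_p^2$. The forgetful functor of $\Rep(C)$ is effective. However, $C$ has torsion, and it has a nonzero comodule which receives only zero maps from Cauchy comodules. For this reason none of the recognition theorems of \cite{S1} applies to it (see Section~\ref{EXAMPLE}).

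\subsection{}
The closest earlier result is \cite[Theorem~8.7]{S1}, for locally presentable $\ca{V}$. It has three hypotheses, two of which are observed there to be necessary. The remaining one forces the Cauchy comodules to be dense among all comodules. In \cite[Theorem~9.7]{S1} it is replaced by the stronger requirement that $\omega$ be flat. The later memoir \cite{S2} gives sufficient conditions over an arbitrary cosmos. Its version for modules again requires flatness, as does the theorem of Szlach\'anyi \cite{Sz}. Day \cite{Day} treated finitely presentable cosmoi in which the objects with duals are closed under finite limits and colimits. Results over valuation rings and Dedekind rings are due to Wedhorn \cite{We} and to Duong and Hai \cite{DH}.

\subsection{}
Write $L_\omega\colon\Prs{A}\to\Prs{B}$ for the cocontinuous extension of $\omega$, and $\widetilde{\omega}$ for its right adjoint, so that $\widetilde{\omega}U=\Prs{B}(\omega-,U)$. Our main result is the following.

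\begin{thm}\label{MAIN}
Let $\ca{V}$ be any cosmos. A fiber functor $\omega\colon\ca{A}\to\Prs{B}$ is effective if and only if
\begin{enumerate}
\item[i)] $\omega$ reflects isomorphisms;
\item[ii)] $L_\omega$ preserves the equalizer of every pair $\widetilde{\omega}U\rightrightarrows\widetilde{\omega}U'$ whose image under $L_\omega$ has a cosplit equalizer lying in $\Bbar$; and
\item[iii)] if $W$ is a small weight and $G$ is a diagram in $\ca{A}$ with $W\star\omega G\in\Bbar$, then $W\star G$ exists and $\omega$ preserves it.
\end{enumerate}
\end{thm}

Conditions i) and iii) are those of \cite[Theorem~8.7]{S1}, and ii) is a weakening of the second condition there. For modules over an algebra, Theorem~\ref{FINITE} gives an equivalent criterion which mentions only finite diagrams in $\ca{A}$ and maps of finitely generated projective modules.

One would like these criteria to characterize Tannakian functors as well. The next theorem says when they do. Its second part shows that Day's closure hypothesis is necessary for this in the abelian case. Following \cite{S1}, a \emph{dense autonomous generator} of $\ca{V}$ is a small dense full subcategory of the ordinary category $\ca{V}_0$ which consists of objects with duals and is closed under duals and tensor products.

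\begin{thm}\label{DICHOTOMY}\leavevmode
\begin{enumerate}
\item[a)] Let $\ca{V}=\Mod_R$ and let $B$ be any $R$-algebra. All Tannakian fiber functors over $B$ are effective if and only if $B$ is von Neumann regular.
\item[b)] Let $\ca{V}$ be an abelian cosmos with a dense autonomous generator and finitely presentable unit object, and let $\ca{B}$ be the unit $\ca{V}$-category. All Tannakian fiber functors are effective if and only if the objects with duals are closed under cokernels.
\end{enumerate}
\end{thm}

One might still hope for a different list of axioms which characterizes Tannakian functors. This fails already over $\mathbb{Z}$ and $\mathbb{Z}/p^2\mathbb{Z}$. By a \emph{graph} we mean a set with a binary relation, whose elements we call edges.

\begin{thm}\label{GRAPHS}
Let $B$ be a commutative $R$-algebra which is not von Neumann regular. To any graphs $\Gamma$ and $\Delta$, Definition~\ref{GRAPH_DFN} assigns an $R$-linear category $\ca{A}(\Gamma,\Delta)$ with a fiber functor over $B$. This fiber functor is Tannakian if and only if there is a graph homomorphism $\Gamma\to\Delta$.
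\end{thm}

It follows that, for every infinite cardinal $\kappa$, the Tannakian fiber functors over such a $B$ cannot be axiomatized in the logic $\mathcal{L}_{\infty\kappa}$ (Corollary~\ref{LOGIC}). The effective ones are first-order axiomatizable by Theorem~\ref{FINITE}.

\subsection{}
Section~\ref{PRELIM} collects the facts we use from \cite{S1}. We prove Theorem~\ref{MAIN} in Section~\ref{RECOGNITION} and its finite form in Section~\ref{MODULES}. Section~\ref{PULLBACKS} provides a way of constructing comonoids with prescribed representations. We use it to prove Theorem~\ref{DICHOTOMY} in Section~\ref{IDEMPOTENCE} and Theorem~\ref{GRAPHS} in Section~\ref{FRAMED}.

\section{Preliminaries}\label{PRELIM}

\subsection{}
Our reference for enriched categories is \cite{Ke}. We write $Y$ for Yoneda embeddings and $W\star G$ for weighted colimits, and we treat essentially small categories as small. For $E\in\Prs{B}$ and $Q\in[\ca{B},\ca{V}]$ we put $E\otimes Q=E\star Q$. Over an algebra $B$ this is $E\otimes_BQ$.

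A \emph{cosplit equalizer} of $u,v\colon X\to X'$ is a morphism $e\colon M\to X$ with $ue=ve$ for which there are $a$ and $b$ with $ae=\id$, $bu=\id$ and $bv=ea$. For a comonad $G$ on $\ca{C}$, let $V_G\colon\ca{C}_G\to\ca{C}$ be the forgetful functor of its comodules. Lifts of a $\ca{V}$-functor along $V_G$ correspond to $G$-coactions on it. The functor $V_G$ reflects isomorphisms and creates colimits. Every pair whose image under $V_G$ has a cosplit equalizer has an equalizer, which $V_G$ preserves. See \cite[Propositions~3.3 and~4.4, Theorem~5.6]{S1}.

\subsection{}
By \cite[\S~6]{S1}, the comonoid $L(\omega)=L_\omega\widetilde{\omega}$ is the pointwise left Kan extension of $\omega$ along itself. Its unit $\pi\colon\omega\Rightarrow L(\omega)\omega$ is the coaction which defines $N$. Cocontinuous functors preserve this Kan extension. Thus for $F,F'\colon\Prs{B}\to\ca{C}$ with $F$ cocontinuous, there is a bijection
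\begin{equation}\label{KAN}
\Nat(FL(\omega),F')\cong\Nat(F\omega,F'\omega),\qquad \mu\mapsto\mu\omega\circ F\pi
\end{equation}
of sets of $\ca{V}$-natural transformations. The Tannakian adjunction states that $\varphi\mapsto\Rep(\varphi)\circ N$ is a bijection from comonoid morphisms $L(\omega)\to T$ to lifts $\ca{A}\to\Rep(T)$ of $\omega$.

\section{Recognition}\label{RECOGNITION}

\subsection{}
Fix a fiber functor $\omega$ and put $T=L(\omega)$. Let $J\colon\Prs{A}\to\Prs{B}_T$ be the comparison functor of $L_\omega\dashv\widetilde{\omega}$. Then $V_TJ=L_\omega$, and we may identify $JY$ with $N$ \cite[Proposition~8.2]{S1}. Since $V_T$ creates colimits, $J$ is cocontinuous. It therefore has the right adjoint
\[
K\colon\Prs{B}_T\to\Prs{A},\qquad K\mathbf{M}=\Prs{B}_T(N-,\mathbf{M}).
\]
Let $\eta$ and $\varepsilon$ be the unit and counit of $J\dashv K$. The $A$-component of $\eta_P$ is the map $\Prs{A}(YA,P)\to\Prs{B}_T(NA,JP)$ given by $J$. In particular, $N$ is fully faithful if and only if all $\eta_{YA}$ are invertible.

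The proof in \cite{S1} applies Beck's theorem to a localization of $\Prs{A}$. We instead carry out Beck's argument for one comodule at a time.

\begin{lemma}\label{BECK}
Let $u,v\colon\widetilde{\omega}U\to\widetilde{\omega}U'$ be a pair whose image under $L_\omega$ has a cosplit equalizer, and let $\mathbf{M}$ be the equalizer of $Ju$ and $Jv$. Then $L_\omega$ preserves the equalizer of $u$ and $v$ if and only if $\varepsilon_{\mathbf{M}}$ is invertible. Every $T$-comodule arises from such a pair.
\end{lemma}

\begin{proof}
Put $P=\widetilde{\omega}U$ and $P'=\widetilde{\omega}U'$. The comodule $JP$ is cofree on $U$. The composite
\[
\Prs{A}(YA,P)\xrightarrow{\ J\ }\Prs{B}_T(NA,JP)\cong\Prs{B}(\omega A,U)
\]
is the adjunction isomorphism of $L_\omega\dashv\widetilde{\omega}$. Hence $\eta_P$ is invertible, and so is $\eta_{P'}$.

Let $e\colon\mathbf{M}\to JP$ be the equalizer of $Ju$ and $Jv$. As $K$ preserves equalizers, $e'=\eta_P^{-1}\circ Ke$ is an equalizer of $u$ and $v$. A triangle identity gives
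\[
Je'=\varepsilon_{JP}\circ JKe=e\circ\varepsilon_{\mathbf{M}}.
\]
The first claim follows, because $V_T$ preserves the equalizer $e$ and reflects isomorphisms.

Given a comodule $(M,\varrho)$, let $u\colon\widetilde{\omega}M\to\widetilde{\omega}TM$ be the unit of $L_\omega\dashv\widetilde{\omega}$ and let $v=\widetilde{\omega}\varrho$. Then $L_\omega u=\delta_M$ and $L_\omega v=T\varrho$. This pair has the cosplit equalizer $\varrho$, which is a morphism of comodules from $(M,\varrho)$ to the cofree comodule on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
By Lemma~\ref{BECK}, condition ii) holds if and only if $\varepsilon_{\mathbf{M}}$ is invertible for every Cauchy comodule $\mathbf{M}$.

Suppose that $N$ is an equivalence. Conditions i) and iii) hold because $V_T$ reflects isomorphisms and creates colimits. Each $\eta_{YA}$ is invertible, hence so is each $\varepsilon_{NA}$. Every Cauchy comodule is isomorphic to some $NA$, so ii) holds.

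Conversely, assume i)--iii). Let $\mathbf{M}$ be a Cauchy comodule and put $P=K\mathbf{M}$. By ii), the object $P\star\omega=V_TJP$ is isomorphic to $V_T\mathbf{M}$, so it lies in $\Bbar$. By iii), the colimit $A'=P\star\id_{\ca{A}}$ exists and is preserved by $\omega$. Let $\lambda\colon P\to YA'$ be its unit. The comparison morphism $P\star\omega\to\omega A'$ is $L_\omega\lambda$, so $J\lambda$ is invertible. Thus $NA'\cong JP\cong\mathbf{M}$, and $N$ is essentially surjective.

Now take $\mathbf{M}=NA$, and write $\eta$ for $\eta_{YA}\colon YA\to P$. Since $\varepsilon_{NA}$ is invertible, so is $J\eta$. The composite $\lambda\eta$ equals $Yh$ for some $h\colon A\to A'$. Then $\omega h$ is invertible, and so is $h$, by i). The morphism $\kappa=Y(h^{-1})\circ\lambda$ satisfies $\kappa\eta=\id$. As $J\eta$ is invertible, this implies $J(\eta\kappa)=\id$. By adjunction, a morphism $t$ with target $K\mathbf{M}$ is determined by $\varepsilon_{\mathbf{M}}\circ Jt$. Hence $\eta\kappa=\id$. So $\eta_{YA}$ is invertible, and $N$ is fully faithful.
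\end{proof}

\subsection{}\label{COMPARISON}
Let $\Sigma$ be the class of morphisms inverted by $L_\omega$. The second condition of \cite[Theorem~8.7]{S1} asks $L_\omega$ to preserve the equalizers of all $L_\omega$-cosplit pairs between objects orthogonal to $\Sigma$. Every $\widetilde{\omega}U$ is orthogonal to $\Sigma$, so that condition implies our ii). By Lemma~\ref{BECK} it even makes $\varepsilon_{\mathbf{M}}$ invertible for all comodules $\mathbf{M}$.

The proof used iii) only for $G=\id_{\ca{A}}$. We have $(W\star YG)\star H\cong W\star HG$ for $H=\id_{\ca{A}}$ and $H=\omega$, either side existing if the other does. So it suffices to check iii) for any class of weights $W$ such that every presheaf on $\ca{A}$ has the form $W\star YG$. Thus Theorem~\ref{MAIN} also contains the refined version of \cite[Theorem~8.7]{S1}.

\section{Cosmoi of modules}\label{MODULES}

\subsection{}
We begin with a construction which works whenever $\ca{V}$ is additive. In formulas we write $f$ for $\omega(f)$. The use of composable pairs whose composite need not vanish is modelled on Adelman's construction of free abelian categories \cite{Ad}.

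\begin{dfn}\label{SPLIT}
A \emph{split pair} for $\omega$ consists of morphisms $g\colon X'\to X$ and $f\colon X\to X''$ of $\ca{A}$, an object $M\in\Bbar$, and morphisms $s\colon M\to\omega X$ and $r\colon\omega X\to M$ such that
\[
rs=\id,\qquad fs=0,\qquad rg=0,\qquad \id-sr=uf+gv
\]
for some $u\colon\omega X''\to\omega X$ and $v\colon\omega X\to\omega X'$. We call $M$ its \emph{homology}. We do not assume that $fg=0$.
\end{dfn}

\begin{lemma}\label{HOMOLOGY}
Let $\varrho$ be a coaction of a comonoid $T$ on $\omega$. For every split pair, $\varrho_M=Tr\circ\varrho_X\circ s$ is a coaction on $M$. Suppose that a second split pair has data $X_1,M_1,r_1,s_1$, and that $h\colon X\to X_1$ and $h'\colon M\to M_1$ satisfy $hs=s_1h'$ and $r_1h=h'r$, where $h$ is a morphism of $\ca{A}$. Then $h'$ is a morphism of comodules.
\end{lemma}

\begin{proof}
The counit law follows from $rs=\id$. Moreover,
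\[
\delta_M\varrho_M-T\varrho_M\circ\varrho_M=T(Tr\circ\varrho_X)\circ T(uf+gv)\circ\varrho_Xs.
\]
This vanishes, since $Tf\circ\varrho_Xs=\varrho_{X''}fs=0$ and $Tr\circ\varrho_Xg=T(rg)\varrho_{X'}=0$. Finally, $Th'\circ\varrho_M=T(r_1h)\varrho_Xs=Tr_1\circ\varrho_{X_1}hs=\varrho_{M_1}h'$.
\end{proof}

\subsection{}
For the rest of this section, $\ca{V}=\Mod_R$ and $\ca{B}$ is an $R$-algebra $B$. Let $s\colon\omega A\to\omega X$ and $r\colon\omega X\to M$ be morphisms of $\Bbar$. We say that $(r,s)$ is \emph{linked} if there are morphisms
\[
A\xrightarrow{\ a\ }Z'\xleftarrow{\ c\ }Z\xrightarrow{\ q\ }X
\]
in $\ca{A}$ and $B$-linear maps $x\colon\omega A\to\omega Z$ and $y\colon\omega Z'\to M$ with
\[
cx=a,\qquad qx=s,\qquad yc=rq.
\]
For $r=\id$ these are the zigzags which describe dominions in the work of Isbell \cite{Is} and Silver \cite{Si}.

\begin{thm}\label{FINITE}
A fiber functor $\omega$ over an $R$-algebra $B$ is effective if and only if
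\begin{enumerate}
\item[i)] $\ca{A}$ is additive and $\omega$ is faithful;
\item[ii)] every $s\colon\omega A\to\omega X$ for which $(\id,s)$ is linked lies in the image of $\omega$; and
\item[iii)] for every split pair there are $A\in\ca{A}$ and an isomorphism $\iota\colon\omega A\to M$ such that $(r,s\iota)$ is linked.
\end{enumerate}
\end{thm}

\begin{proof}
Condition i) is necessary, so we assume it. Then $N$ is faithful. Put $T=L(\omega)$. For $M,M'\in\Bbar$ consider the functors
\[
F=\Hom_B(M',\omega-),\qquad G=\Hom_B(\omega-,M),\qquad H=\Hom_B(\omega-,\omega-).
\]
Since $M'$ and all $\omega A$ are finitely generated projective, the coend formula for $T$ gives
\[
\Hom_B(M',TM)=G\otimes_{\ca{A}}F,\qquad \Hom_B(M',TTM)=G\otimes_{\ca{A}}H\otimes_{\ca{A}}F.
\]
Here $r\otimes s$, with $r\in G(X)$ and $s\in F(X)$, corresponds to $Tr\circ\pi_X\circ s$. As $\ca{A}$ is additive, every element of $G\otimes_{\ca{A}}F$ has this form.

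We compute these tensor products by presenting $F$ and $G$ as cokernels of maps between sums of representables. An element which vanishes does so on account of finitely many generators and relations, and we combine these using direct sums in $\ca{A}$.

\textbf{Step 1: $(r,s)$ is linked if and only if $r\otimes s=rs\otimes\id$.} If it is linked, then
\[
r\otimes s=rq\otimes x=yc\otimes x=y\otimes a=ya\otimes\id,
\]
and $ya=ycx=rs$. For the converse, present $F=\Hom_B(\omega A,\omega-)$ with $s$ and $\id_{\omega A}$ as two of the generators. The vanishing of $r\otimes s-rs\otimes\id$ yields an element $z\in F(Z_1)$, a morphism $(h_1,h_2,h_3)\colon X\oplus A\oplus Z_1\to Z'$ and an element $y\in G(Z')$ with
\[
h_1s+h_2+h_3z=0,\qquad y(h_1,h_2,h_3)=(r,-rs,0).
\]
Take $Z=X\oplus Z_1$, $c=(h_1,h_3)$, $a=-h_2$ and $x=(s,z)^t$, and let $q$ be the first projection.

\textbf{Step 2: every Cauchy $T$-comodule is the homology of a split pair.} Write its coaction as $r\otimes s$, with $s\colon M\to\omega X$ and $r\colon\omega X\to M$. The comodule axioms say that $rs=\id$ and $r\otimes(\id-sr)\otimes s=0$. Present $F$ and $G$ with $s$ and $r$ among the generators. We obtain $z_1\in F(Z_1)$, $z_2\in G(Z_2)$ and morphisms $f\colon X\oplus Z_1\to X''$ and $g\colon X'\to X\oplus Z_2$ such that
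\[
f(s,z_1)^t=0,\qquad (r,z_2)g=0,\qquad \begin{pmatrix}\id-sr&0\\0&0\end{pmatrix}=uf+gv
\]
for suitable $B$-linear maps $u$ and $v$. On $\widehat{X}=X\oplus Z_1\oplus Z_2$ put
\[
\hat s=(s,z_1,0)^t,\qquad \hat r=(r,0,z_2),\qquad \hat f=f\oplus\id_{Z_2},\qquad \hat g=g\oplus\id_{Z_1}.
\]
The first three equations of Definition~\ref{SPLIT} hold, and $\hat r\otimes\hat s=r\otimes s$. Matrix entries with source $\omega Z_2$ factor through $\hat f$, and those with target $\omega Z_1$ factor through $\hat g$. The remaining block of $\id-\hat s\hat r$ is the matrix displayed above. This proves the fourth equation.

\textbf{Step 3: conclusion.} A map $s\colon\omega A\to\omega X$ is a morphism of comodules if and only if $\id\otimes s=s\otimes\id$. By Step~1, condition ii) says that $N$ is full. A map $\iota$ from $\omega A$ to the homology of a split pair is a morphism of comodules if and only if $r\otimes s\iota=\iota\otimes\id$. By Steps~1 and~2 and Lemma~\ref{HOMOLOGY}, condition iii) says that $N$ is essentially surjective.
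\end{proof}

\subsection{}\label{EXAMPLE}
We now treat the example from the introduction. Let $R=B=\mathbb{Z}_p$ and $k=\mathbb{F}_p$. Let $\ca{D}$ be the $R$-linear category freely generated by an arrow $g\colon X_0\to X_1$. Let $\omega'$ send both objects to $R^2$ and $g$ to $\diag(1,p)$. The coalgebra $C=L(\omega')$ is the cokernel of the map $M_2(R)\to M_2(R)^2$ given by $h\mapsto(hg,-gh)$. Hence $C\cong R^4\oplus k$.

For a comodule $E$, the algebras
\[
\Lambda=\Hom(C,R)=\End(\omega'),\qquad \Lambda'=\Hom(C,k)=\End(\omega'\otimes k)
\]
act on $E$ and on $E/p$ respectively. Maps to $R$ and to $k$ separate the elements of $C$. So a linear map between Cauchy comodules which respects both actions is a morphism of comodules.

The algebra $\Lambda$ is the hereditary order $\left(\begin{smallmatrix}R&R\\pR&R\end{smallmatrix}\right)$. Its lattices are the direct sums of the projective modules $X_0$ and $X_1$, whose reductions are indecomposable. The algebra $\Lambda'$ is the path algebra of $\bullet\to\bullet\to\bullet$ modulo the path of length two. Its indecomposable modules are $X_0/p$, $X_1/p$ and three one-dimensional simple modules.

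Let $E$ be a Cauchy comodule. Then $E/p$ has no one-dimensional summand over $\Lambda$, and hence none over $\Lambda'$. So there is a $\Lambda'$-linear isomorphism $(X_0^m\oplus X_1^n)/p\to E/p$. By projectivity it lifts to a $\Lambda$-linear map $X_0^m\oplus X_1^n\to E$. This lift is an isomorphism of comodules.

Let $\omega$ be the forgetful functor of $\Rep(C)$. By the last paragraph, the map $C\to L(\omega)$ induced by $\ca{D}\to\Rep(C)$ is surjective. It is also a section of the counit $\nu\colon L(\omega)\to C$. Hence $\nu$ is invertible, and $\Rep(\nu)\circ N=\id$ shows that $\omega$ is effective.

On the other hand, the simple comodule $\mathbf{M}=\ker(g\otimes k)$ is a quotient of neither $X_0/p$ nor $X_1/p$. So $K\mathbf{M}=0$ and $\varepsilon_{\mathbf{M}}$ is not invertible. By Section~\ref{COMPARISON}, the hypotheses of \cite[Theorem~8.7]{S1} fail.

\section{Comonoids with prescribed representations}\label{PULLBACKS}

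\subsection{}\label{SIZE}
In this section we assume that $\Bbar$ is small and that each object of $\ca{V}_0$ has only a set of strong quotients. Both assumptions hold if $\ca{V}_0$ is locally presentable, by \cite{Jo} and \cite[Theorem~1.58]{AR}.

For dualizable modules over a monoid in a locally presentable cosmos, the next result follows from the theory of Sweedler duals and measuring comonoids \cite{PS,HLV}. We borrow the idea of a measuring from that theory.

\begin{prop}\label{PULLBACK}
A fiber functor is Tannakian if and only if it is equivalent to the pullback of some $V_G\colon\ca{C}_G\to\ca{C}$ along some $\ca{V}$-functor $F\colon\Bbar\to\ca{C}$, where $G$ is an arbitrary comonad on an arbitrary $\ca{V}$-category $\ca{C}$.
\end{prop}

\begin{proof}
By definition, $\Rep(T)$ is such a pullback. Conversely, let $\omega\colon\ca{A}\to\Bbar$ be the pullback of $V_G$ along $F$. Note that $\ca{A}$ is small. Replace $\ca{C}$ first by its small full subcategory on the objects $G^nFE$, and then by the presheaf category of the latter, with the induced comonad. This does not change the pullback. Since $\mathcal{P}\Bbar\simeq\Prs{B}$ \cite[\S~5.5]{Ke}, we may now assume that $F$ is the restriction of a cocontinuous functor $F\colon\Prs{B}\to\ca{C}$.

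A \emph{measuring} on a comonoid $T$ is a $\ca{V}$-natural transformation $\mu\colon FT\Rightarrow GF$ with
\[
\varepsilon^GF\circ\mu=F\varepsilon^T,\qquad \delta^GF\circ\mu=G\mu\circ\mu T\circ F\delta^T.
\]
It induces a $\ca{V}$-functor $\mu_*\colon\Rep(T)\to\ca{A}$ over $\Bbar$, which sends $(E,\varrho)$ to $(E,\mu_E\circ F\varrho)$. Measurings pull back along comonoid morphisms $\varphi$, and $(\mu\circ F\varphi)_*=\mu_*\circ\Rep(\varphi)$. We need two facts.
\begin{enumerate}
\item[a)] For a fiber functor $\omega'$ with domain $\ca{A}'$, the map $\mu\mapsto\mu_*N$ is a bijection from measurings on $L(\omega')$ to $\ca{V}$-functors $\ca{A}'\to\ca{A}$ over $\Bbar$.
\item[b)] A compatible family of measurings on a diagram of comonoids induces a measuring on its colimit.
\end{enumerate}
For a), the bijection \eqref{KAN} with $F'=GF$ sends $\mu$ to a transformation $F\omega'\Rightarrow GF\omega'$. With $F'=F$ and $F'=GGF$ it turns the two equations for $\mu$ into the two axioms of a coaction. For b), colimits of comonoids are computed pointwise on the underlying functors, and $F$ preserves them. The two equations can be checked on the terms of the diagram.

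We construct a chain of comonoids $T_\alpha$, indexed by the ordinals, with compatible measurings $\mu_\alpha$. Let $T_0=L(\omega)$, and let $\mu_0$ correspond to $\id_{\ca{A}}$ under a). At limit ordinals take colimits. Given $T_\alpha$, let $i_\alpha\colon\ca{A}\to\Rep(T_\alpha)$ correspond to $T_0\to T_\alpha$, and put $j_\alpha=(\mu_\alpha)_*$. Then $j_\alpha i_\alpha=\id$.

Under the Tannakian adjunction, the endofunctors $\id$ and $i_\alpha j_\alpha$ of $\Rep(T_\alpha)$ correspond to parallel comonoid morphisms $\varphi_\alpha$ and $\psi_\alpha$ with target $T_\alpha$. Since $j_\alpha=j_\alpha i_\alpha j_\alpha$, fact a) shows that they pull $\mu_\alpha$ back to the same measuring. Let $T_{\alpha+1}$ be their coequalizer, with the measuring given by b).

For $b,b'\in\ca{B}$, the objects $T_\alpha(Yb)(b')$ form a chain of strong quotients of $T_0(Yb)(b')$. There is only a set of families of such quotients. Hence $T_\alpha\to T_\beta$ is invertible for some $\alpha<\beta$. The epimorphism $T_\alpha\to T_{\alpha+1}$ is then a split monomorphism, so it is invertible and $\varphi_\alpha=\psi_\alpha$. This means that $i_\alpha j_\alpha=\id$. Thus $\ca{A}\cong\Rep(T_\alpha)$ over $\Bbar$.
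\end{proof}

\subsection{}\label{THEORIES}
Let $\ca{Q}$ be a small full subcategory of $[\ca{B},\ca{V}]$. Fix a set of symbols $\theta\colon Q_\theta\to Q'_\theta$ between objects of $\ca{Q}$. Fix also a set of equations between composites of these symbols and of morphisms of $\ca{Q}$. If $\ca{V}$ is additive, we allow finite sums of such composites. A \emph{model} is an object $E\in\Bbar$ with \emph{operations} $\theta_E\colon E\otimes Q_\theta\to E\otimes Q'_\theta$ satisfying the equations. This is a variant of Linton's notion of a theory \cite{Li}.

\begin{cor}\label{MODELS}
The models and the maps commuting with the operations are the objects and morphisms of a $\ca{V}$-category on which all operations are $\ca{V}$-natural. Its forgetful functor is Tannakian.
\end{cor}

\begin{proof}
The category of small $\ca{V}$-categories is cocomplete \cite{Wo}. So we can form a $\ca{V}$-category $\Theta$ from $\ca{Q}$ by adjoining the symbols and imposing the equations. The functor $\ca{Q}\to\Theta$ is bijective on objects. Restriction $[\Theta,\ca{V}]\to[\ca{Q},\ca{V}]$ therefore reflects isomorphisms and admits unique transport of structure. It also has both adjoints. By Beck's theorem \cite[Theorem~5.6]{S1} it is isomorphic to some $V_G$. Its pullback along $E\mapsto E\otimes-$ is the required $\ca{V}$-category, and Proposition~\ref{PULLBACK} applies.
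\end{proof}

\section{Idempotence of the Tannakian adjunction}\label{IDEMPOTENCE}

\subsection{}\label{SNAKE}
Let $\ca{V}$ and $\ca{B}$ be as in either part of Theorem~\ref{DICHOTOMY}. Then $\ca{V}_0$ is abelian and locally finitely presentable, and $E\otimes-$ is exact for all $E\in\Bbar$. A morphism $p\colon P\to P'$ in $\Bbar$ and an exact sequence $0\to Q'\to Q\to Q''\to0$ in $[\ca{B},\ca{V}]$ thus give a connecting morphism
\[
\partial_p\colon\ker(p\otimes Q'')\to\coker(p\otimes Q').
\]
We use it to build a natural operation which does not pass to the homology of split pairs.

\begin{prop}\label{SECONDARY}
Suppose that there are $M\in\Bbar$, objects $Q_0,Q_1\in[\ca{B},\ca{V}]$ and morphisms
\[
\gamma_0\colon M\otimes Q_0\to\ker(p\otimes Q''),\qquad \beta_0\colon\coker(p\otimes Q')\to M\otimes Q_1
\]
in $\ca{V}$ with $\beta_0\partial_p\gamma_0\neq0$. Then some Tannakian fiber functor is not effective.
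\end{prop}

\begin{proof}
Let $\ca{A}$ be the $\ca{V}$-category of objects $E\in\Bbar$ equipped with an endomorphism $\alpha=(\alpha',\alpha,\alpha'')$ of the exact sequence
\[
0\to E\otimes Q'\to E\otimes Q\to E\otimes Q''\to0
\]
and with operations $\gamma\colon E\otimes Q_0\to E\otimes Q''$ and $\beta\colon E\otimes Q'\to E\otimes Q_1$ such that $\alpha''\gamma=0$ and $\beta\alpha'=0$. Its forgetful functor $\omega$ is Tannakian by Corollary~\ref{MODELS}. The snake lemma in the abelian category $[\ca{A},\ca{V}]_0$ gives a morphism $\partial\colon\ker\alpha''\to\coker\alpha'$. We obtain a $\ca{V}$-natural transformation
\[
\Omega=\beta\partial\gamma\colon\omega\otimes Q_0\Rightarrow\omega\otimes Q_1.
\]

Consider the objects
\[
X'=P\oplus P,\qquad X=P\oplus P'\oplus M,\qquad X''=P'\oplus P'.
\]
On each of them, let $\alpha$ have a single nonzero matrix entry, from the first summand to the second. This entry is induced by $\id$, $p$ and $\id$ respectively. On $X'$ and $X''$ put $\beta=\gamma=0$. On $X$, let $\gamma$ have the single entry $\gamma_0$ from $M$ to $P$, and let $\beta$ have the single entry $\beta_0$ from $P'$ to $M$. Define
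\[
g=\begin{pmatrix}\id&0\\0&p\\0&0\end{pmatrix}\colon X'\to X,\qquad
f=\begin{pmatrix}p&0&0\\0&\id&0\end{pmatrix}\colon X\to X''.
\]
Both maps commute with $\alpha$. The equations $p\gamma_0=0$ and $\beta_0p=0$ show that $X$ is an object of $\ca{A}$ and that $f$ and $g$ commute with $\beta$ and $\gamma$.

Let $s$ and $r$ be the inclusion of and the projection onto $M$. The idempotent of $\omega X$ with image $P$ factors through $g$, and the one with image $P'$ factors through $f$. So we have a split pair. By construction,
\[
r\gamma_Xs=0,\qquad r\Omega_Xs=\beta_0\partial_p\gamma_0\neq0.
\]

Suppose that $N$ is essentially surjective. By Lemma~\ref{HOMOLOGY} and transport of structure, there is an $H\in\ca{A}$ with $\omega H=M$ and $\pi_H=L(\omega)r\circ\pi_X\circ s$. Let $\theta$ be $\gamma$ or $\Omega$. By \eqref{KAN} we can write $\theta=\mu\omega\circ(\pi\otimes Q_0)$, where $\mu$ is natural on all of $\Prs{B}$. Naturality of $\mu$ with respect to $r$ gives $\theta_H=r\theta_Xs$. Thus $\gamma_H=0$ and $\Omega_H\neq0$. This contradicts $\Omega_H=\beta_H\partial_H\gamma_H$.
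\end{proof}

Recall that $p\in B$ is \emph{regular} if $p\in pBp$, and that $B$ is von Neumann regular if all its elements are.

\begin{lemma}\label{ELEMENT}
If the $R$-algebra $B$ is not von Neumann regular, then there is a $p\in B$ such that $\overline{p}\otimes1\neq0$ in $(B/pBp)\otimes_RB$.
\end{lemma}

\begin{proof}
Suppose first that some central element $p$ is not regular. Then $B/pBp=B/p^2B$ is a right $B$-module, and its action map sends $\overline{p}\otimes1$ to $\overline{p}\neq0$.

Otherwise, write a central element $z$ as $zbz$ and put $e=zb$. This idempotent satisfies $eB=zB=Be$, so it is central. The element $z$ is a central unit of the ring $eB$, so its inverse in $eB$ is central in $B$. Hence the center $Z$ of $B$ is von Neumann regular. In particular $B/Z$ is flat over $Z$, and $E\to E\otimes_ZB$ is injective for every $Z$-module $E$. This map factors through $E\otimes_RB$. So any non-regular $p\in B$ has the required property.
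\end{proof}

\begin{proof}[Proof of Theorem~\ref{DICHOTOMY}]
For the ``if'' parts we use the following consequence of \cite[Theorem~9.7 and \S~9.9]{S1}. Suppose that $\ca{V}$ has a dense autonomous generator and finitely presentable unit, that $\Bbar$ is closed under finite limits, and that $T$ preserves finite limits. Then the forgetful functor of $\Rep(T)$ is effective.

a) If $B$ is von Neumann regular, then all $B$-modules are flat and $\Bbar$ is closed under kernels. So the result just quoted applies to every $T$.

Otherwise choose $p$ as in Lemma~\ref{ELEMENT}. Let $P=P'=M=B$, with $p$ acting by left multiplication. Regard the algebra $Q=B\otimes_RB$ as a left $B$-module through the first factor. Put $Q'=Q\cdot(p\otimes1)$ and $Q''=Q/Q'$. Let $Q_0=B$, and let $Q_1=(B/pBp)\otimes_RB$, regarded as a left $B$-module through the second factor.

Let $\gamma_0(b)$ be the class of $1\otimes b$. It is annihilated by $p$, since $p\otimes b\in Q'$. The projection $Q\to Q_1$ annihilates $pQ'$, so it induces an $R$-linear map $\beta_0\colon Q'/pQ'\to Q_1$. We have $\beta_0\partial_p\gamma_0(1)=\overline{p}\otimes1\neq0$, and Proposition~\ref{SECONDARY} applies.

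b) Here $\Bbar$ consists of the objects with duals. Suppose that it is closed under cokernels. By duality it is closed under kernels. Since it is dense and closed under finite colimits, every object $T$ of $\ca{V}$ is a filtered colimit of objects with duals. Filtered colimits are exact, so $T\otimes-$ is exact. The quoted result again applies to every comonoid.

Conversely, let $p\colon P\to P'$ be a morphism of $\Bbar$ whose cokernel $U$ has no dual. If $U\otimes-$ were exact, then the canonical map $[U,I]\otimes U\to[U,U]$ would be induced on kernels by the isomorphisms $[P',I]\otimes U\cong[P',U]$ and $[P,I]\otimes U\cong[P,U]$. It would be invertible, and $U$ would have a dual. Hence there is a monomorphism $Q'\to Q$ such that $U\otimes Q'\to U\otimes Q$ is not a monomorphism. By the snake lemma, $\partial_p\neq0$. Apply Proposition~\ref{SECONDARY} with $M=I$, with $Q_0$ and $Q_1$ the source and target of $\partial_p$, and with identities for $\gamma_0$ and $\beta_0$.
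\end{proof}

\section{Categories of framed modules}\label{FRAMED}

\subsection{}
Let $B$ be a commutative $R$-algebra which is not von Neumann regular. Then it has a maximal ideal $\mathfrak{m}$ such that $S=B_{\mathfrak{m}}$ is not a field. Choose $p\in\mathfrak{m}$ with nonzero image in $S$, and put $k=B/\mathfrak{m}$. A bar denotes reduction modulo $p$. In the next two definitions all maps and decompositions are $B$-linear.

\begin{dfn}
A \emph{framed module} is a finitely generated projective $B$-module $E$ together with
\begin{itemize}
\item a decomposition $E\otimes_BS=P\oplus U$ and a map $d\colon P\to P$ with $d^2=p$;
\item a $\mathbb{Z}$-grading of $\overline{P}$ for which $\overline{d}$ has degree one;
\item maps $\beta\colon\overline{P}\to\overline{U}$ and $\gamma\colon\overline{U}\to\overline{P}$ with $\gamma\beta=\overline{d}$, $\beta\overline{d}=0$ and $\overline{d}\gamma=0$.
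\end{itemize}
Morphisms are the $B$-linear maps which preserve these data. We put $h(E)=\ker\gamma$.
\end{dfn}

The first part of the next lemma is a variant of Eisenbud's observation that matrix factorizations give exact complexes \cite{Ei}. The grading allows $p$ to be a zero divisor.

\begin{lemma}\label{COMPLEMENT}
For every framed module, the complex $(\overline{P},\overline{d})$ is exact and $\overline{U}=\im\beta\oplus h(E)$.
\end{lemma}

\begin{proof}
Suppose that $dz=py$ in $P$. Then $p(z-dy)=0$. As $P$ is free and $p\neq0$ in $S$, we get $z-dy\in\mathfrak{m}P$. So every cycle of $\overline{P}$ is a boundary modulo $\mathfrak{m}\overline{P}$.

Now $\overline{P}$ is a bounded complex of finite free modules over the local ring $\overline{S}$. It is therefore the direct sum of a contractible complex and a complex $P_0$ whose differential vanishes modulo $\mathfrak{m}$. If $P_0\neq0$, its top nonzero term consists of cycles, so it lies in $\mathfrak{m}P_0$. This contradicts Nakayama's lemma. Hence $\overline{P}$ is exact.

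For $u\in\overline{U}$ the element $\gamma u$ is a cycle. So $\gamma u=\gamma\beta y$ for some $y$, and $u\in\im\beta+\ker\gamma$. If $\gamma\beta y=0$, then $y$ is a boundary, and so $\beta y=0$.
\end{proof}

\subsection{}\label{BASIC}
For $i\in\mathbb{Z}$ let $X^i$ be the free $B$-module on $x_0,x_1,x$, framed as follows. The summand $P$ is spanned by $x_0$ and $x_1$, which have degrees $i$ and $i+1$, and $U$ is spanned by $x$. We put
\[
dx_0=x_1,\quad dx_1=px_0,\quad \beta x_0=x,\quad \beta x_1=0,\quad \gamma x=x_1.
\]
Then $h(X^i)=0$. The formulas $x_0\mapsto x_1$, $x_1\mapsto px_0$, $x\mapsto0$ define morphisms of framed modules $D\colon X^i\to X^{i-1}$.

Let $s\colon B\to X^0$ and $r\colon X^0\to B$ be the inclusion and projection belonging to $x$. Let $u$ send $x_1$ to $x_0$ and the other basis vectors to zero. Then $\id-sr=uD+Du$. So
\[
X^1\xrightarrow{\ D\ }X^0\xrightarrow{\ D\ }X^{-1}
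\]
is a split pair with homology $B$. The map $psr$ is an endomorphism of the framed module $X^0$, because it preserves $U$, annihilates $P$, and vanishes modulo $p$.

\begin{dfn}\label{GRAPH_DFN}
An endomorphism of a module graded by the vertices of a graph is \emph{supported on edges} if its component from degree $v$ to degree $v'$ vanishes unless $(v,v')$ is an edge. An object of $\ca{A}(\Gamma,\Delta)$ is a framed module $E$ together with
\begin{itemize}
\item a decomposition $E=\bigoplus_{v\in\Gamma}E_v$ into framed modules;
\item a $\Delta$-grading of each $h(E_v)$, which induces a $\Delta$-grading of $h(E)$;
\item an endomorphism $\tau$ of the framed module $E$ such that $\tau$ is supported on edges of $\Gamma$ and $h(\tau)$ is supported on edges of $\Delta$.
\end{itemize}
Morphisms preserve all these data. The fiber functor takes the underlying $B$-module.
\end{dfn}

\begin{proof}[Proof of Theorem~\ref{GRAPHS}]
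\textbf{Step 1: from a homomorphism to a coalgebra.} Let $\phi\colon\Gamma\to\Delta$ be a homomorphism. Using Lemma~\ref{COMPLEMENT}, extend the $\Delta$-grading of $h(E_v)$ to $\overline{U}_v$ by placing $\im\beta$ in degree $\phi(v)$. The projections $e_w$ of the extended grading satisfy
\begin{equation}\label{GRADING}
e_w\beta=0\quad\text{and}\quad\gamma e_w=0\qquad\text{for all }w\neq\phi(v).
\end{equation}
Conversely, take a $\Delta$-grading of $\overline{U}_v$ satisfying \eqref{GRADING}. Its piece of degree $\phi(v)$ contains $\im\beta$, and all other pieces lie in $h(E_v)$. So it is the extension of a unique grading of $h(E_v)$.

Morphisms of framed modules preserve both summands in Lemma~\ref{COMPLEMENT}. Hence they preserve the original gradings if and only if they preserve the extended ones. Since $\phi$ is a homomorphism, the restriction of $\overline{\tau}$ to $\im\beta$ is always supported on edges of $\Delta$. Therefore $h(\tau)$ is supported on edges if and only if the restriction of $\overline{\tau}$ to $\overline{U}$ is.

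We have thus described $\ca{A}(\Gamma,\Delta)$ without reference to kernels. This description is of the type considered in Section~\ref{THEORIES}. Let $\ca{Q}$ consist of $B$, $S$, $\overline{S}$ and their direct sums indexed by $\mathbb{Z}$, $\Gamma$ and $\Delta$. A direct summand of $E\otimes Q$ with a chosen complement is given by an idempotent operation. A grading of it by a set $\Xi$ is an operation $E\otimes Q\to E\otimes Q^{(\Xi)}$ whose components are orthogonal idempotents and whose composite with the sum map is the given idempotent. An operation is $B$-linear if it commutes with the scalar endomorphisms in $\ca{Q}$. The localization and reduction of a $B$-linear operation are further $B$-linear operations, determined by compatibility with $B\to S\to\overline{S}$. All remaining conditions are equations between composites. By Corollary~\ref{MODELS}, the fiber functor is Tannakian.

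\textbf{Step 2: from a coalgebra to a homomorphism.} Suppose that $\ca{A}(\Gamma,\Delta)$ is equivalent to $\Rep(T)$, compatibly with the fiber functors. Let $W$ be a finite direct sum of copies of $B$, graded by $\Gamma$, with an endomorphism $\tau_W$ supported on edges. Since $h(X^i)=0$, the modules $W\otimes X^i$ are objects of $\ca{A}(\Gamma,\Delta)$. By Section~\ref{BASIC} they form a split pair with homology $W$.

Lemma~\ref{HOMOLOGY} makes $W$ a $T$-comodule. By transport of structure, $W$ underlies a corresponding object $H(W)$ of $\ca{A}(\Gamma,\Delta)$. The same lemma shows that every graded map $W\to W'$ compatible with $\tau_W$ and $\tau_{W'}$ is a morphism $H(W)\to H(W')$. Apply it once more, to the morphism $psr$ and the split pair $0\to W\otimes X^0\to0$. We find that
\[
ps\colon H(W)\to W\otimes X^0
\]
is a morphism of $\ca{A}(\Gamma,\Delta)$.

Let $e_U$ be the projection onto $U$ in the framed module $H(W)$, and let $\tau_H$ be the endomorphism of $H(W)$. Compatibility of $ps$ with these operations gives
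\[
pe_U=p\cdot\id\quad\text{and}\quad p\tau_H=p\tau_W\qquad\text{in }\End_S(W\otimes S).
\]
Since $p\neq0$ in $S$, we get $e_U\equiv\id$ and $\tau_H\equiv\tau_W$ modulo $\mathfrak{m}$. Thus the summand $P$ of $H(W)$ is zero, and $h(H(W))=W\otimes\overline{S}$. Reducing modulo $\mathfrak{m}$, we obtain a $\Delta$-grading of $W\otimes k$, natural in $W$, for which $\tau_W\otimes k$ is supported on edges.

For $v\in\Gamma$ let $W_v$ be $B$ in degree $v$, with zero endomorphism. The line $W_v\otimes k$ lies in a single degree $\phi(v)\in\Delta$. For an edge $(v,v')$ let $W=Bt\oplus Bt'$, with $t$ and $t'$ of degrees $v$ and $v'$, and put $\tau_Wt=t'$ and $\tau_Wt'=0$. There are morphisms $W_{v'}\to W\to W_v$. By the first, $t'\in W\otimes k$ is homogeneous of degree $\phi(v')$. By the second, the component of $t$ in degree $\phi(v)$ has the form $t+ct'$. Since $\tau_W(t+ct')=t'\neq0$, the pair $(\phi(v),\phi(v'))$ is an edge. So $\phi$ is a homomorphism.
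\end{proof}

\subsection{}
Fix a small skeleton of $\Bbar$. We regard a fiber functor as a many-sorted structure consisting of the two linear categories and the functor between them. Recall that $\mathcal{L}_{\infty\kappa}$ allows conjunctions of arbitrary sets of formulas and quantification over fewer than $\kappa$ variables at a time.

\begin{cor}\label{LOGIC}
Let $B$ be a commutative $R$-algebra which is not von Neumann regular.
\begin{enumerate}
\item[a)] For every infinite cardinal $\kappa$ there are two fiber functors over $B$ which satisfy the same sentences of $\mathcal{L}_{\infty\kappa}$ and of which exactly one is Tannakian. This remains true if all objects and morphisms of $\Bbar$ are named by constants.
\item[b)] If $B$ is countable, there is a fiber functor on a countable category $\ca{A}$ such that the full subcategories on which it is Tannakian form a non-Borel subset of $2^{\mathrm{ob}\ca{A}}$.
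\end{enumerate}
\end{cor}

\begin{proof}
a) Let $K_\lambda$ be the complete graph without loops on $\lambda$ vertices. Homomorphisms between such graphs are injections. By Theorem~\ref{GRAPHS}, $\ca{A}(K_\kappa,K_\kappa)$ is Tannakian and $\ca{A}(K_{\kappa^+},K_\kappa)$ is not.

Consider a bijection between subsets of $\kappa$ and $\kappa^+$ of size less than $\kappa$. It induces an isomorphism over $\Bbar$ between the full subcategories of objects $E$ whose nonzero summands $E_v$ are indexed by these subsets. Each object involves only finitely many vertices. So such a partial isomorphism can be extended, on either side, to include any set of fewer than $\kappa$ objects and morphisms. The back-and-forth criterion for $\mathcal{L}_{\infty\kappa}$-equivalence \cite{Di} gives the claim.

b) Let $\Gamma$ be the ray $0\to1\to2\to\cdots$. Let $\Delta_\infty$ be the tree of finite sequences of natural numbers, with an edge from each sequence to each of its one-step extensions. The category $\ca{A}=\ca{A}(\Gamma,\Delta_\infty)$ is countable. For a subtree $\Delta$, the full subcategory $\ca{A}(\Gamma,\Delta)$ is Tannakian if and only if $\Delta$ has an infinite branch. The map $\Delta\mapsto\ca{A}(\Gamma,\Delta)$ is continuous, since membership of a given object depends on finitely many vertices. The trees with an infinite branch do not form a Borel set \cite[\S~27.A]{Kec}.
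\end{proof}

\subsection{}
Theorem~\ref{GRAPHS} also shows that being Tannakian can depend on set theory. Over $\mathbb{Z}$, the category $\ca{A}(K_{2^{\aleph_0}},K_{\aleph_1})$, with its fiber functor, is the category of representations of a coalgebra if and only if the continuum hypothesis holds.

Two questions are not settled here. We have proved Theorem~\ref{GRAPHS} only for commutative $B$, although Theorem~\ref{DICHOTOMY} covers all algebras. Moreover, Proposition~\ref{PULLBACK} gives no control over flatness, so our examples do not decide whether the forgetful functor of a flat coalgebra is always effective.

\end{document}
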